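# A short proof of the Liu–Chen theorem on interference channels with correlated sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Chen gave thirteen inequalities that suffice for sending two arbitrarily correlated sources losslessly over a discrete memoryless interference channel. We give a short, self-contained proof of their theorem. One conditional expectation replaces their seven joint-typicality error events. One explicit formula for the auxiliary rates replaces their Fourier–Motzkin elimination. The only tools are the chain rule, Markov's inequality and the weak law of large numbers.

## 1. The theorem

Source and channel alphabets are finite, and logarithms are to base 2. Throughout, $(i,j)$ ranges over $(1,2)$ and $(2,1)$, and $[M]=\{1,\dots,M\}$.

A memoryless source pair $(S_1,S_2)$, called $(S,T)$ in [1], is sent over a memoryless channel $p(y_1,y_2|x_1,x_2)$. Encoder $i$ maps $S_i^n$ to $X_i^n$. Decoder $i$ estimates $S_i^n$ from $Y_i^n$, with error probability $P_{e,i}$. The source is *admissible* if there are deterministic codes with $P_{e,1}+P_{e,2}\to0$ as $n\to\infty$.

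Let $K=f_1(S_1)=f_2(S_2)$ be the Gács–Körner–Witsenhausen common part of the sources. Let $W_0,W_1,W_2$ be discrete auxiliary variables, and let the joint law of all the variables be

$$
p(s_1,s_2)\,p(w_0)\Big[\prod_{i=1}^{2}p(w_i|w_0)\,p(x_i|s_i,w_0,w_i)\Big]\,p(y_1,y_2|x_1,x_2). \tag{1}
$$

Define

$$
\begin{aligned}
a_i&=I(S_iX_i;Y_i\mid KW_0W_1W_2)-H(S_i|K),\\
b_i&=I(S_iX_i;Y_i\mid KW_0W_j)-H(S_i|K),\\
c_i&=I(S_iX_iW_j;Y_i\mid KW_0W_i)-H(S_i|K),\\
d_i&=I(S_iX_iW_j;Y_i\mid KW_0)-H(S_i|K),\\
e_i&=I(S_iX_iW_0W_j;Y_i)-H(S_i).
\end{aligned}
$$

**Theorem (Liu and Chen [1, Theorem 1]).** *The source is admissible if, for some law of the form (1), the following thirteen numbers are positive:*

$$
b_i,\quad e_i,\quad a_j+d_i,\quad c_1+c_2,\quad a_j+e_i,\quad a_i+c_j+d_i,\quad a_i+c_j+e_i. \tag{2}
$$

The seven entries of (2) are, in order, the conditions 1–2, 3–4, 5–6, 7, 8–9, 10–11 and 12–13 of [1, Theorem 1], with all terms moved to one side. For example, $a_1+c_2+d_1>0$ is the tenth condition:

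$$
\begin{aligned}
2H(S|K)+H(T|K)<{}&I(SX_1;Y_1|W_0W_1W_2K)+I(SW_2X_1;Y_1|W_0K)\\
&+I(TW_1X_2;Y_2|W_0W_2K).
\end{aligned}
$$

## 2. Previous proofs and what is new

The theorem contains the Han–Kobayashi region [2] in the compact form of Chong, Motani, Garg and El Gamal [3]. It also contains the extension of that region to a common message [4]. Its conditions are not necessary in general; see Padakandla [5].

**Previous proofs.** Liu and Chen combine three techniques: correlation-preserving codewords (Cover, El Gamal and Salehi [6]), random source partitions (Han and Costa [7]) and superposition coding. They decode by joint typicality and split the error into seven events, six of which need separate counting estimates. After removing a redundant constraint, they obtain twelve inequalities involving two auxiliary rates. They then appeal to Fourier–Motzkin elimination, which is not written out. (This description refers to the arXiv version of [1].)

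A second route goes through general coding theorems. Lee and Chung [8] list the Liu–Chen results among those recovered by the hybrid coding of Minero, Lim and Kim [9], and by their own unified theorem. That route relies on a general covering and packing analysis. The auxiliary rates must still be eliminated afterwards, as in the Han–Kobayashi example of [8].

Simplifications are known for two neighbouring problems. Yassaee, Aref and Gohari [10] prove the multiple-access theorem of [6] without typicality. For independent messages, Raja, Prabhakaran and Viswanath [11] give an alternative to the elimination in [3].

**What is new.** The contribution is a proof of the full theorem from two elementary lemmas.

- **Lemma 1** writes down auxiliary rates that work whenever the numbers (2) are positive. No polyhedron is projected.
- **Lemma 2** bounds the whole decoding error, for a single use of an arbitrary source and channel, by one conditional expectation. All five constraints at a receiver come from averaging the same likelihood. No typical sets, counting estimates, or packing or covering lemmas appear.

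No coding theorem is quoted. Section 3 is the entire proof, including the step that [1] leaves to the reader.

**Borrowed ideas.** The random code is that of [1], except that its upper layers are indexed by the value of $K$ rather than by the codeword for $K$. Coincidences between codewords then need no separate treatment. Comparing the true likelihood with the mean likelihood of its competitors is in the tradition of Shannon [12], and was developed for networks in [10]. The formula in Lemma 1 comes from the classical shortest-path solution of difference constraints, a method used for power control in [13].

## 3. Proof

We use two immediate facts. First, the chain rule gives

$$
c_i\ge a_i,\qquad d_i\ge b_i. \tag{3}
$$

Second, under (1),

$$
p(y_i|s_i,x_i,w_0,w_1,w_2)=p(y_i|s_i,x_i,w_0,w_j). \tag{4}
$$

Indeed, the left side equals $\sum_{s_j,x_j}p(s_j|s_i)\,p(x_j|s_j,w_0,w_j)\,p(y_i|x_1,x_2)$, which does not involve $w_i$.

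### 3.1 The rates

**Lemma 1.** *Suppose that all the numbers (2) are at least $3\varepsilon$, where $\varepsilon>0$. Put*

$$
r_i=\max\{0,\ \varepsilon-a_i,\ 2\varepsilon-a_j-c_i\}.
$$

*Then each of the following numbers is at least $\varepsilon$:*

$$
a_i+r_i,\qquad b_i,\qquad c_i+r_i-r_j,\qquad d_i-r_j,\qquad e_i-r_j. \tag{5}
$$

*Proof.* The first two are immediate. For the last two, let $g$ be $d_i$ or $e_i$. By the hypothesis and $d_i\ge b_i$,

$$
g-r_j=\min\{g,\ a_j+g-\varepsilon,\ a_i+c_j+g-2\varepsilon\}\ge\varepsilon .
$$

For the third, $c_i\ge a_i$ and $c_1+c_2\ge2\varepsilon$ give

$$
c_i+r_i-\varepsilon\ \ge\ \max\{c_i-a_i,\ \varepsilon-a_j\}\ \ge\ \max\{0,\ 2\varepsilon-a_i-c_j,\ \varepsilon-a_j\}=r_j. \qquad\square
$$

### 3.2 One use of the channel

For $A\subseteq\{1,2\}$, write $W_A=(W_l)_{l\in A}$ and $M_A=\prod_{l\in A}M_l$, with $M_\emptyset=1$. The letter $p$ always denotes a marginal or conditional of (1).

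**Lemma 2.** *Take any law (1), any common function $K=f_1(S_1)=f_2(S_2)$, and any positive integers $M_1,M_2$. There is a deterministic code of block length one with*

$$
P_{e,1}+P_{e,2}\le \mathbb E\min\{1,\Lambda_1\}+\mathbb E\min\{1,\Lambda_2\},
$$

*where the expectations are under (1) and*

$$
\Lambda_i=\frac{M_j}{p(S_i)\,p(Y_i|S_i,X_i,W_0,W_j)}
\Bigg[p(Y_i)+p(K)\sum_{A\subseteq\{1,2\}}\frac{p(Y_i|K,W_0,W_A)}{M_A}\Bigg]. \tag{6}
$$

*Proof.* Discard source letters of probability zero.

**Encoding.** Draw a codebook independently of the sources, using fresh randomness for each draw.

- For each value $k$ of $K$, draw $w_0(k)\sim p(w_0)$.
- For each $i$, each $k$ and each $m\in[M_i]$, draw $w_i(k,m)\sim p(w_i|w_0(k))$.
- For each $i$ and each value $s$ of $S_i$, draw a uniform label $\ell_i(s)\in[M_i]$. Then draw $x_i(s)\sim p\big(x_i\,|\,s,w_0(k),w_i(k,\ell_i(s))\big)$, where $k=f_i(s)$.

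Encoder $i$ sends $x_i(S_i)$. The labels and entries in use are

$$
L_i=\ell_i(S_i),\qquad W_0=w_0(K),\qquad W_i=w_i(K,L_i),\qquad X_i=x_i(S_i).
$$

We may generate the sources first, then $L_1,L_2,W_0,W_1,W_2,X_1,X_2$, and then the channel outputs, because each of these draws depends only on earlier ones. Call this collection of variables $\mathcal F$. This order shows two things. The variables in $\mathcal F$, labels aside, have law (1). Given $\mathcal F$, all remaining labels and entries are still drawn by the rules above.

**Decoding.** We treat decoder 1; decoder 2 is symmetric. For each value $s$ of $S_1$ and each $m\in[M_2]$, give the pair $(s,m)$ the score $p(s)\,q(s,m)$, where

$$
q(s,m)=p\big(Y_1\,|\,s,\,x_1(s),\,w_0(k),\,w_2(k,m)\big),\qquad k=f_1(s).
$$

The decoder outputs the $s$ of a pair with the highest score, breaking ties by a fixed rule.

The true pair $(S_1,L_2)$ has score $\sigma=p(S_1)\,p(Y_1|S_1,X_1,W_0,W_2)$. This is determined by $\mathcal F$ and is almost surely positive. An error forces

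$$
Z:=\sum_{s\ne S_1}\ \sum_{m\in[M_2]}p(s)\,q(s,m)\ \ge\ \sigma .
$$

**The mean of $Z$.** Condition on $\mathcal F$. Fix $s\ne S_1$, and let $m$ be an independent uniform element of $[M_2]$.

If $f_1(s)\ne K$, the candidate $(s,m)$ shares no entry with the transmission. Averaging over its entries shows that $q(s,m)$ has mean $p(Y_1|s)$.

If $f_1(s)=K$, let $A\subseteq\{1,2\}$ be the set of coordinates in which $(\ell_1(s),m)$ agrees with $(L_1,L_2)$. The pair $(\ell_1(s),m)$ is uniform on $[M_1]\times[M_2]$, so each set $A$ occurs with probability at most $1/M_A$. Given this pair, the candidate shares the entries $W_0$ and $W_A$ with the transmission, and its other entries are drawn afresh. By (1), (4) and the law of total probability,

$$
\sum_{(w_l)_{l\notin A},\;x_1}\Big[\prod_{l\in\{1,2\}\setminus A}p(w_l|w_0)\Big]\,p(x_1|s,w_0,w_1)\,p(y_1|s,x_1,w_0,w_2)=p(y_1|s,w_0,w_A),
$$

where $w_0$ and $w_A$ are held fixed. So $q(s,m)$ then has mean $p(Y_1|s,W_0,W_A)$.

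Multiply these means by $M_2\,p(s)$ and sum over $s$. Enlarging the ranges of summation gives

$$
\mathbb E[Z|\mathcal F]\le M_2\Bigg[\sum_s p(s)\,p(Y_1|s)+\sum_{A}\frac1{M_A}\sum_{s:\,f_1(s)=K}p(s)\,p(Y_1|s,W_0,W_A)\Bigg].
$$

The first sum is $p(Y_1)$. Since $S_1$ is independent of $(W_0,W_1,W_2)$, the last sum is $p(K)\,p(Y_1|K,W_0,W_A)$. Hence $\mathbb E[Z|\mathcal F]\le\sigma\Lambda_1$, and Markov's inequality gives

$$
\Pr(\text{decoder 1 errs}\mid\mathcal F)\le\min\{1,\Lambda_1\}.
$$

Take expectations and add the bound for decoder 2. The claimed inequality holds on average over codebooks, so it holds for some codebook. $\square$

### 3.3 Proof of the theorem

Let $3\varepsilon>0$ be the least of the numbers (2), and take $r_1,r_2$ from Lemma 1. The $n$-fold product of (1) again has the form (1), with common function $K^n$. Apply Lemma 2 to it with $M_i=\lceil2^{nr_i}\rceil$. This gives a code of block length $n$. Since $r_i\ge0$, we have $\frac1n\log M_i\to r_i$.

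Expand (6) into its five terms. Every probability in them is now a product of $n$ i.i.d. factors. By the weak law of large numbers, $-\frac1n\log$ of the term indexed by $A$ converges in probability to

$$
\Big[H(Y_i|KW_0W_A)-H(Y_i|S_iX_iW_0W_j)\Big]-H(S_i|K)+\sum_{l\in A}r_l-r_j. \tag{7}
$$

Here we used $H(S_i)-H(K)=H(S_i|K)$. By (4) and $K=f_i(S_i)$, the second entropy in the bracket is unchanged if $K$, $W_i$ or both are added to its conditioning. So for $A=\{1,2\},\{j\},\{i\},\emptyset$, the limit (7) equals, respectively,

$$
a_i+r_i,\qquad b_i,\qquad c_i+r_i-r_j,\qquad d_i-r_j .
$$

For the remaining term, the one containing $p(Y_i)$, the limit is

$$
H(Y_i)-H(Y_i|S_iX_iW_0W_j)-H(S_i)-r_j=e_i-r_j.
$$

These five limits are the numbers (5), which are positive by Lemma 1. Therefore $\Lambda_i\to0$ in probability, and so $\mathbb E\min\{1,\Lambda_i\}\to0$. By Lemma 2, $P_{e,1}+P_{e,2}\to0$. $\blacksquare$

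## 4. Remarks

The proof does not depend on these remarks.

**Where the thirteen inequalities come from.** Suppose that $r_1,r_2\ge0$ make all the numbers (5) positive. Then $b_i>0$ and $e_i>r_j\ge0$. The other numbers in (2) are telescoping sums of those in (5). With $g=d_i$ or $g=e_i$,

$$
\begin{aligned}
c_1+c_2&=(c_1+r_1-r_2)+(c_2+r_2-r_1),\\
a_j+g&=(a_j+r_j)+(g-r_j),\\
a_i+c_j+g&=(a_i+r_i)+(c_j+r_j-r_i)+(g-r_j).
\end{aligned}
$$

These are sums around cycles in a graph with three vertices, which carry the potentials $0,r_1,r_2$. So the explicit choice in Lemma 1 loses nothing: it works whenever any choice of rates makes (5) positive.

**Side information.** The proof uses only that $K$ is a common function of the sources. It also goes through unchanged when the channel law is $p(y_1,y_2|s_1,s_2,x_1,x_2)$, since (4) and the order of generation in Lemma 2 remain valid. The theorem therefore also holds when each receiver has memoryless side information correlated with the sources, included as part of $Y_i$.
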